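# Exact weak-coupling equation of state and first-order transition of the BCS pairing state in a Bose gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-component Bose gas with isotropic spin-orbit coupling, intra-species repulsion $g_{\uparrow\uparrow}$ and inter-species attraction $g_{\uparrow\downarrow}$. Starting from the full Hamiltonian in the thermodynamic limit, we prove that the Bardeen-Cooper-Schrieffer (BCS) equation of state and momentum distribution become exact at weak coupling. This holds in an explicit range of chemical potentials whenever $g_{\uparrow\uparrow}\ge4|g_{\uparrow\downarrow}|$. For sufficiently large $g_{\uparrow\uparrow}/|g_{\uparrow\downarrow}|$, we also prove that the pairing state ends, in this limit, in a first-order transition to a screened atomic condensate. To leading order in $|g_{\uparrow\downarrow}|/g_{\uparrow\uparrow}$, the transition occurs at chemical potential $E_b/2$, where $E_b$ is the molecular binding energy, and the density jumps from $E_b/g_{\uparrow\uparrow}$ to $2E_b/g_{\uparrow\uparrow}$.

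## I. INTRODUCTION

Bosons can in principle condense in pairs without condensing individually [1–3]. The difficulty is that an attraction which binds pairs usually also favors larger clusters or collapse [4]. A solution of the gap equation therefore does not identify the ground state. Exact results are known for a truncated Hamiltonian that keeps only mean-field and zero-momentum pair terms [5], and for lattice models at special couplings [6].

Spin-orbit coupling (SOC) allows pairs to bind at arbitrarily weak attraction [7,8]. For isotropic SOC, Luo and Yin [8] obtained a mean-field pairing state. They compared its energy with that of one atomic Bose-Einstein condensate (BEC) and inferred a first-order transition numerically. Later work treated the molecular mass and critical temperature [9], and Gaussian fluctuations [10]. These studies do not exclude clusters, modulated phases or other condensates. The last possibility is serious, because a degenerate dispersion minimum strongly screens the repulsion between opposite momenta, which favors stripes in the Rashba gas [11].

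In this work we compare the pairing state with all many-body states at weak coupling. First, we bound the exact energy from below by a local functional of Gaussian states. That a Gaussian theory should describe soft modes on a sphere was argued diagrammatically by Brazovskii [12]. Our proof uses stochastic localization [13,14], applied to the outcome of a measurement in the spirit of Ref. [15]. Next, we minimize the functional and show that the equation of state of Ref. [8] is asymptotically exact at low density. Finally, we locate the transition when the repulsion dominates. The competing condensate has half the interaction energy of the one considered in Ref. [8].

## II. GAUSSIAN REDUCTION AT WEAK COUPLING

### A. Model

We set $\hbar=2m=\kappa=1$, where $\kappa$ is the SOC strength, and measure energies from the single-particle minimum. With $D=1-i\boldsymbol\sigma\cdot\nabla$, the Hamiltonian in a periodic cube of volume $V$ is

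$$H=\int d^3x\,\big[(D\psi)^\dagger D\psi+\lambda :\!W(\psi)\!:\big],\qquad W(z)=\frac g2\big(|z_\uparrow|^4+|z_\downarrow|^4\big)-f|z_\uparrow z_\downarrow|^2. \tag{1}$$

Thus $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=\lambda g$ and $g_{\uparrow\downarrow}=-\lambda f$, with fixed $g>f>0$. The contact interaction is regularized by keeping the modes with $|D|\le\Lambda$, where $\Lambda\ge1$. By the weak-coupling limit we mean any sequence with

$$\lambda\to0,\qquad \lambda\Lambda\to0,\qquad \lambda V^{1/3}\to\infty. \tag{2}$$

In particular, $V\to\infty$ may be taken first. We write the chemical potential as $\mu=\lambda^2\nu$ and study

$$\Omega_\lambda(\nu)=\frac{1}{\lambda^3V}\min\operatorname{spec}(H-\mu\hat N).$$

Densities are measured in units of $\lambda$, and $\phi=\psi/\sqrt\lambda$.

Let $e_p$ be the eigenfunctions of $D$, with eigenvalues $\lambda t_p$ and annihilation operators $c_p$. A mode with bounded $t$ has momentum close to a unit vector $\hat k$ and spinor $\chi(\hat k)$, where $\boldsymbol\sigma\cdot\hat k\,\chi=-\chi$. The counting measure $m_\lambda=(\lambda V)^{-1}\sum_p\delta_{(\hat k_p,t_p)}$ converges on bounded ranges of $t$ to

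$$dm=d^2\hat k\,dt/(2\pi)^3.$$

The letter $C$ denotes positive constants that may change from line to line.

### B. Elimination of high-energy modes

Fix a large $L$, set $\varepsilon=L^{-1/8}$ and $M=L^{5/4}$, and let $\lambda\Lambda\le1/L$. Choose $L=L_0<L_1<\dots$, ending at $\Lambda/\lambda$, with successive ratios between 2 and 4. Let $\phi_0$ be the part of $\phi$ with $|t|\le L$, and $\phi_j$ the part with $L_{j-1}<|t|\le L_j$. Define

$$\phi_{\le j}=\sum_{i\le j}\phi_i,\qquad \hat n_j=\phi_{\le j}^\dagger\phi_{\le j},\qquad \mathcal T=\sum_{j\ge1}L_{j-1}^2\phi_j^\dagger\phi_j .$$

We work at one point $\mathbf x$. Opposite momenta carry orthogonal spinors, so each $\phi_j(\mathbf x)$ is a multiple of a two-component canonical annihilation operator. We call it the $j$th local mode.

Let $w_j$ be the commutator of a component of $\phi_{\le j}$ with its adjoint. Counting states shows that $w_j$ and $w_j-w_{j-1}$ are comparable to $L_j(1+\lambda^2L_j^2)$. Hence $\delta_j=w_j/L_j^2$ satisfies $\sum_j\delta_j^{1/2}\le CL^{-1/2}$. Undoing the normal ordering gives

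$$:\!W(\phi_{\le j})\!:\ \ge\ \tfrac18(g-f)\hat n_j^2-Cw_j^2. \tag{3}$$

We claim that, for large $L$,

$$:\!W(\phi)\!:+\,\varepsilon\mathcal T\ \ge\ \hat W\equiv\min\big\{:\!W(\phi_0)-\varepsilon|\phi_0|^4\!:,\ M\hat n_0\big\}. \tag{4}$$

The two operators in the minimum commute.

To prove this, let $P_j$ project onto states whose highest occupied local mode is $j$, with $P_0$ meaning that all modes $j\ge1$ are empty. For a vector $\Psi$, put $\Psi_j=P_j\Psi$ and $\langle\cdot\rangle_j=\langle\Psi_j|\cdot|\Psi_j\rangle$. For $j\ge1$ we have

$$\langle\mathcal T\rangle_j\ge C^{-1}L_j^2w_j\|\Psi_j\|^2,$$

and we set $A_j=\langle\hat n_j^2+\mathcal T\rangle_j$.

The interaction is a quadratic form in the vectors $\phi\phi\Psi$. The part $R_j=(1-P_j)\phi\phi\Psi_j$ requires emptying mode $j$ by removing one or two atoms from it. Therefore

$$\|R_j\|^2\le Cw_j\langle\hat n_j\rangle_j+Cw_j^2\|\Psi_j\|^2\le C\delta_j^{1/2}A_j .$$

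It follows that $\sum_j\|R_j\|\le CL^{-1/4}(\sum_jA_j)^{1/2}$. Discarding the interaction between different sectors thus costs at most $CL^{-1/4}\big(\sum_jA_j+\langle:\!|\phi_0|^4\!:\rangle_0\big)$.

After this cost, sector 0 retains at least the first entry in Eq. (4). By Eq. (3), sector $j\ge1$ retains at least $\langle C^{-1}\hat n_j^2+\varepsilon\mathcal T/2\rangle_j$. This exceeds $M\langle\hat n_0\rangle_j$, because $\langle\hat n_0\rangle_j\le\langle2\hat n_j+C\mathcal T/L^2\rangle_j$, while $M^2\ll\varepsilon L^3$ and $M\ll\varepsilon L^2$. Since $P_0$ commutes with $\phi_0$, Eq. (4) follows.

The kinetic energy of the high modes dominates both $\varepsilon\int\mathcal T$ and their chemical-potential term. Hence

$$\lambda^{-3}(H-\mu\hat N)\ge\lambda^{-1}\sum_{|t_p|\le L}t_p^2c_p^\dagger c_p+\int d^3x\,(\hat W-\nu\hat n_0). \tag{5}$$

By Eq. (3), $\hat W-M\hat n_0$ has finite rank on the Fock space of the zeroth local mode. Moreover,

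$$\hat W\ge M'\hat n_0-CM'^2\quad(w_0\le M'\le M),\qquad \hat W\ge\ :\!W(\phi_0)-\varepsilon|\phi_0|^4-\frac CM|\phi_0|^6\!:. \tag{6}$$

For the second bound, note that the entry $M\hat n_0$ is the smaller one only when $\hat n_0\ge M/C\gg w_0$. Since $\Omega_\lambda\le0$, Eqs. (5) and (6) also bound the ground-state density of the low modes at fixed $L$.

### C. Gaussian decomposition

Keep $L$ fixed. The number $\mathcal N$ of low modes is then comparable to $\lambda V$. Divide the unit sphere into finitely many cells, arranged in disjoint antipodal pairs, whose boundaries have zero area. We call a pure Gaussian state *adapted* if it is a displacement of

$$\exp\Big(\frac12\sum_{pp'}\mathsf K_{pp'}c_p^\dagger c_{p'}^\dagger\Big)|0\rangle,\qquad\|\mathsf K\|<1,$$

where the symmetric matrix $\mathsf K$ connects only antipodal cells.

We show that, for every $T_0>0$, the low-mode part of a ground state can be replaced by a mixture of adapted states such that, for some $\eta\le T_0$:

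(i) each occupation $\langle c_p^\dagger c_p\rangle$ increases by $\eta$;

(ii) for each $\vartheta\in\mathbb C^2$, the spatial average of $\langle\exp i(\vartheta^\dagger\phi_0+\phi_0^\dagger\vartheta)\rangle$ is multiplied by $e^{-\eta w_0|\vartheta|^2}$, up to an error that vanishes in the limit (2).

In this subsection constants may depend on $L$, $T_0$ and $\vartheta$.

Let $z\in\mathbb C^{\mathcal N}\simeq\mathbb R^{2\mathcal N}$ be distributed according to the Husimi function of the low modes. Consider the observation $y=Tz+B_T$, where $B_T$ is an independent standard Brownian motion. Conditioning on $y$ multiplies the distribution of $z$ by $e^{y\cdot z-T|z|^2/2}$ and renormalizes it. The basic identity of stochastic localization [13,14] states that the conditional mean $\mathbb E_TF$ of a function $F(z)$ is a martingale with quadratic variation $|\mathrm{Cov}_T(F,z)|^2dT$. For the conditional covariance $\Sigma_T$ of $z$, this gives

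$$\int_{T_0}^{2T_0}\mathbb E\,\mathrm{Tr}\,\Sigma_T^2\,dT\le\mathbb E\,\mathrm{Tr}\,\Sigma_{T_0}\le2\mathcal N/T_0 .$$

The last inequality follows by using $y/T_0$ as an estimate of $z$.

Let $Z=\omega_{\mathbf x}\cdot z$ be the classical symbol of $\vartheta^\dagger\phi_0(\mathbf x)+\text{h.c.}$, so that $|\omega_{\mathbf x}|\le C$. Denote its conditional variance by $\Phi(\mathbf x,y)$, and put $Y=Z-\mathbb E_{T_0}Z$. The same estimate of $z$ gives $\mathbb EY^4\le C$. We have

$$\nabla_y\Phi=\mathrm{Cov}_T(Y^2,z)-2(\mathbb E_TY)\,\mathrm{Cov}_T(Y,z).$$

Itô's formula for $(\mathbb E_TY^2)^2$ and $(\mathbb E_TY)^4$ bounds the time integral of the mean square of each term by $C\,\mathbb EY^4$. From now on, $\mathbb E$ includes the average over $\mathbf x$. We can then choose $T\in[T_0,2T_0]$ with

$$\mathbb E\,\mathrm{Tr}\,\Sigma_T^2\le C\mathcal N,\qquad\mathbb E|\nabla_y\Phi|^2\le C. \tag{7}$$

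One choice works for all $\vartheta$, because $\Phi$ is a real quadratic form in $\vartheta$.

We now use the geometry of the shell. Two copies of it, displaced by $\mathbf q$, intersect in a volume at most $C\lambda^2/q$. Thus at most $C\mathcal N\lambda/q$ pairs of modes satisfy $\pm\mathbf k\pm\mathbf k'=\mathbf q$. Also, any ball of radius $\sqrt\lambda$ contains at most $C\mathcal N\lambda$ modes.

Let $\bar\Phi$ be the part of $\Phi$ with spatial wavenumbers $q\le\sqrt\lambda$. The components of $\omega_{\mathbf x}$ are combinations of $e^{\pm i\mathbf k\cdot\mathbf x}$ with amplitudes $O(\mathcal N^{-1/2})$. Applying the Cauchy-Schwarz inequality to each Fourier coefficient, with these two counts and Eq. (7), we obtain

$$\mathbb E|\Phi-\bar\Phi|^2\le C\sqrt\lambda,\qquad\mathbb E|\omega_{\mathbf x}\cdot\nabla_y\bar\Phi|^2\le C\lambda. \tag{8}$$

Shifting the Gaussian noise shows that, for any function $G$ and real $\theta$,

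$$\mathbb E|G(\mathbf x,y+\theta\omega_{\mathbf x})|\le e^{C\theta^2}\big(\mathbb E\,G(\mathbf x,y)^2\big)^{1/2}.$$

Apply this to both functions in Eq. (8), and integrate the second over the shift. The result is

$$\mathbb E|\Phi(\mathbf x,y+\theta\omega_{\mathbf x})-\Phi(\mathbf x,y)|\to0$$

locally uniformly in $\theta$. But $\Phi(\mathbf x,y+\theta\omega_{\mathbf x})=\partial_\theta^2\ln\mathbb E_Te^{\theta Z}$. The conditional moment generating function of $Z-\mathbb E_TZ$ therefore approaches $e^{\theta^2\Phi/2}$ in probability. Since $\mathbb E\Phi\le C$, the continuity theorem for moment generating functions gives

$$\mathbb E\,\big|\mathbb E_Te^{iZ}-e^{i\mathbb E_TZ-\Phi/2}\big|\to0. \tag{9}$$

To return to quantum states, set $\eta=T/(T+2)$. Up to scale, $y$ is the outcome of a coherent-state measurement on the output of a beam splitter that removes a fraction $\eta$ of each mode. Attenuate the remaining conditional state by another factor $1-\eta$ and displace it. Its Husimi function is then the conditional law of $z$, convolved with Gaussian noise of variance $\eta$.

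Replace this state by the Gaussian state with the same mean and covariance. Property (i) is immediate, and Eq. (9) gives (ii).

Next, average the covariance over independent phase rotations, one for each antipodal pair of cells, that act oppositely on its two members. This leaves the occupations unchanged. For $q\le\sqrt\lambda$, it removes from $\Phi$ only terms involving the $o(\mathcal N)$ modes near cell boundaries. The counting used for Eq. (8) shows that the change in $\Phi$ vanishes in mean square, so (ii) survives.

Finally, Williamson's normal form [16] writes a quantum covariance as $SNS^T$, with $S$ symplectic and $N\ge\frac12$ diagonal. The pure covariance $SS^T/2$ is uniquely determined, so it inherits the phase symmetries and is adapted. The nonnegative remainder is the covariance of a random displacement. This completes the construction.

The finite-rank operator $\hat W-M\hat n_0$ is an absolutely convergent integral of the exponentials in (ii). The replacement therefore changes the right side of Eq. (5), per volume, by an amount that vanishes when we take the limit (2) and then $T_0\to0$.

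### D. Local energy functional

An adapted state need not be homogeneous, but it has an exact local representation. Let $u(\mathbf x)=\langle\phi_0(\mathbf x)\rangle$. Define the antilinear map $\mathcal Ke_p=\sum_{p'}\mathsf K_{p'p}e_{p'}$ and the spinors $h_j(\mathbf x,p)=\sqrt V(\mathcal K^je_p)(\mathbf x)$.

The connected normal and anomalous density matrices are $\sum_{j\ge1}(\mathsf K\bar{\mathsf K})^j$ and $\sum_{j\ge0}(\mathsf K\bar{\mathsf K})^j\mathsf K$. Inserting the basis $e_p$ in the middle of each product gives their values at $\mathbf x$:

$$\gamma=\int dm_\lambda\sum_{j\ge1}h_jh_j^\dagger,\qquad\alpha=\int dm_\lambda\sum_{j\ge0}h_{j+1}h_j^T. \tag{10}$$

The connected occupation of mode $p$ is the spatial average of $\sum_{j\ge1}|h_j|^2$. The kinetic energy density can therefore be taken as $\tau+|Du/\lambda|^2$, where $\tau=\int dm_\lambda\,t^2\sum_{j\ge1}|h_j|^2$. We write

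$$\gamma=\tfrac12(n+\mathbf s\cdot\boldsymbol\sigma),\qquad\alpha=\tfrac12(\mathbf a\cdot\boldsymbol\sigma)\,i\sigma_y .$$

The function $\mathcal K^je_p$ has momenta in the cell containing $(-1)^j\hat k_p$. Projecting $h_j$ onto $\chi((-1)^j\hat k_p)$ thus causes a relative $L^2$ error at most $C$ times the cell diameter. Up to a phase, the symmetric part of $\chi(\hat k)\chi(-\hat k)^T$ is $\frac12(\hat k\cdot\boldsymbol\sigma)i\sigma_y$.

Consequently, as $m_\lambda\to m$ and the cells shrink, the data $(\tau,n,\mathbf s,\mathbf a)$ approach in mean a closed set $\mathcal A$. It is the closure of the data satisfying

$$\begin{gathered}\tau\ge\int dm\,t^2\sum_{j\ge1}v_j^2,\qquad n=\int dm\sum_{j\ge1}v_j^2,\qquad\mathbf s=\int dm\,\hat k\sum_{j\ge1}(-1)^{j+1}v_j^2,\\ \mathbf a=\int dm\,\hat k\,h,\qquad|h|\le\sum_{j\ge0}v_jv_{j+1},\end{gathered} \tag{11}$$

for some complex function $h(\hat k,t)$ and nonnegative functions $v_j(\hat k,t)$ with $v_0=1$.

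To let $L\to\infty$ we need a uniform lower bound. Let $N=n+|u|^2$, and let $\alpha_0$ be the symmetrized $j=0$ term of $\alpha$. The Cauchy-Schwarz inequality gives $|\alpha_0|^2\le C(\tau/\beta+\beta n)$ for $\beta\ge1$. For the measure $m$ any $\beta>0$ is allowed, so on $\mathcal A$

$$|\mathbf a|\le n+C(n\tau)^{1/4}. \tag{12}$$

The pair $(\gamma,\alpha-\alpha_0)$ is the covariance of a classical Gaussian spinor, because the matrix $\frac12\delta_{|j-l|,1}$ has norm at most one. Wick's theorem and $W(z)\ge(g-f)|z|^4/4$ then imply

$$\langle:\!W\!:\rangle\ge C^{-1}N^2-C|\alpha_0|^2 .$$

If $N\le\varepsilon M$, the second bound in Eq. (6) gives $\langle\hat W\rangle\ge\langle:\!W\!:\rangle-C\varepsilon(N^2+|\alpha|^2)$. Otherwise we use the first bound, with $M'$ a small multiple of $\varepsilon M$. Taking $\beta$ large and fixed, we find

$$\tau-\nu N+\langle\hat W\rangle\ge\tfrac12\tau+C^{-1}\min(N^2,\varepsilon MN)-C. \tag{13}$$

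Now choose a diagonal subsequence with $L\to\infty$ and $\lambda L\to0$, along which all the preceding errors vanish. Consider the random field $u(\mathbf x+\cdot)$ together with the data at $\mathbf x$. The field is band-limited, so Eq. (13) makes their joint laws tight for locally uniform convergence. It also makes $N$ uniformly integrable.

In any limit law, $Du=0$, $\mathbb E|u|^4<\infty$, and the data lie in $\mathcal A$. The wavenumbers of $\gamma$ and $\alpha$ tend to zero with the cell diameter. By Bernstein's inequality, their mean change under any fixed translation therefore vanishes. Hence $u$ is a stationary random field conditionally on $(n,\mathbf s,\mathbf a)$.

We call a point of $\mathcal A$, together with a stationary solution of $Du=0$ with finite fourth moment, a *configuration*. We write

$$\mathbb E\,uu^\dagger=\tfrac12(\rho+\mathbf r\cdot\boldsymbol\sigma),\qquad\mathbb E\,uu^T=\tfrac12(\mathbf d\cdot\boldsymbol\sigma)\,i\sigma_y .$$

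With $\perp$ denoting the $x$-$y$ plane, Wick's theorem gives the functional

$$\begin{aligned}\mathcal F={}&\tau-\nu(n+\rho)+\mathbb EW(u)+\frac{2g-f}4(n^2+2n\rho)\\&+\frac{2g+f}4(s_z^2+2s_zr_z)-\frac f4(s_\perp^2+2\mathbf s_\perp\cdot\mathbf r_\perp)\\&+\frac g4\big(|\mathbf a_\perp+\mathbf d_\perp|^2-|\mathbf d_\perp|^2\big)-\frac f4\big(|a_z+d_z|^2-|d_z|^2\big).\end{aligned} \tag{14}$$

We drop $|Du/\lambda|^2$ and apply Fatou's lemma, as Eq. (13) permits. Conditioning on $(n,\mathbf s,\mathbf a)$ expresses the result as an average over configurations, so

$$\liminf\Omega_\lambda\ge\mathbb E\mathcal F\ge\inf\mathcal F. \tag{15}$$

## III. PAIRING STATE OF THE FULL HAMILTONIAN

### A. BCS solution

For $U>0$ and a complex vector $\boldsymbol\Delta$ with $|\boldsymbol\Delta|\le U$, define

$$\begin{gathered}\xi=t^2+U,\qquad\Delta_{\hat k}=|\boldsymbol\Delta\cdot\hat k|,\qquad E=\sqrt{\xi^2-\Delta_{\hat k}^2},\\ K=\frac{\Delta_{\hat k}}{\xi+E},\qquad e(U,\boldsymbol\Delta)=\frac12\int dm\,(E-\xi).\end{gathered}$$

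The corresponding BCS state pairs opposite momenta and has occupations $K^2/(1-K^2)$. It realizes Eq. (11) with $v_j=K^j$ and $\mathbf s=0$. We denote its density by $n_K$. Such states, possibly displaced by plane waves approaching $\pm\hat k$, are trial states for $H$. Cutting them off at $|t|\le L$ and removing the cutoff last shows that their values of $\mathcal F$ bound $\limsup\Omega_\lambda$ from above.

The function $\xi\sum_{j\ge1}v_j^2-\Delta_{\hat k}\sum_{j\ge0}v_jv_{j+1}$ is stationary at $v_j=K^j$, where it equals $(E-\xi)/2$. Its quadratic part is bounded below by $\xi-\Delta_{\hat k}$. Thus

$$\mathcal R\equiv\tau+Un-\mathrm{Re}\,\boldsymbol\Delta^*\!\cdot\mathbf a-e(U,\boldsymbol\Delta)\ge\int dm\,(\xi-\Delta_{\hat k})\sum_{j\ge1}(v_j-K^j)^2. \tag{16}$$

For any real unit vector $\hat e$, the Cauchy-Schwarz inequality then gives

$$(\mathbf s\cdot\hat e)^2\le\mathcal R\,(\sqrt n+\sqrt{n_K})^2\sup\frac{(\hat k\cdot\hat e)^2}{\xi-\Delta_{\hat k}}. \tag{17}$$

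Both $\mathcal R\ge0$ and Eq. (17) extend to all of $\mathcal A$ by continuity.

Let $\boldsymbol\Delta$ lie along a coordinate axis, with modulus $\Delta=\zeta U$. Put $\beta_l=4^{-l}\binom{2l}{l}$ and $b=f/24\pi$. Expanding $1/E$ and using $\int dt\,(1+t^2)^{-l-1}=\pi\beta_l$, we obtain

$$n_K=\partial_Ue=\frac{2b}f\sqrt U\,J(\zeta),\qquad a_K\equiv-\partial_\Delta e=\frac{2b\Delta}{f\sqrt U}\,I(\zeta), \tag{18}$$

where

$$I=\sum_{l\ge0}\frac{3\beta_l\beta_{2l}}{2l+3}\zeta^{2l}=1+\frac{9\zeta^2}{80}+\dots,\qquad J=\sum_{l\ge1}\frac{3\beta_l\beta_{2l-1}}{2l+1}\zeta^{2l}=\frac{\zeta^2}4+\dots$$

Both series converge at $\zeta=1$. Integrating $a_K$ term by term and using $\beta_l\le(\pi l)^{-1/2}$ gives

$$-e\le\Big[1+\frac9{160}+0.68\Big(\frac1{42}+\frac1{27}\Big)\Big]\frac{b\Delta^2}{f\sqrt U}\le1.1\,\frac{b\Delta^2}{f\sqrt U}. \tag{19}$$

For pairing along $z$, the gap equation $\Delta=fa_K/2$ and the number equation $n=n_K$ are the weak-coupling forms of those in Ref. [8]. Their solution is

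$$U_*=b^2I^2,\qquad\Delta_*=\zeta b^2I^2,\qquad fn=2b^2IJ. \tag{20}$$

Each nonconstant coefficient of $J$ exceeds that of $I$, so $0<dU_*/dn<f$. The value of $\mathcal F$ on this branch is

$$F_P(n)=\epsilon_P(n)+\frac{2g-f}4n^2-\nu n,\qquad\epsilon_P=e(U_*,\Delta_*)+\frac{\Delta_*^2}f-U_*n .$$

Since $\epsilon_P'=-U_*$, the function $F_P$ is strictly convex for $g\ge3f/2$. Its minimum $\Omega_P$ is zero for $\nu\le-b^2$. For the larger values of $\nu$ considered below, it is given by

$$\nu=\Big(g-\frac f2\Big)n-U_*,\qquad\Omega_P=e(U_*,\Delta_*)+\frac{\Delta_*^2}f-\frac{2g-f}4n^2. \tag{21}$$

The threshold $\nu=-b^2$ is $\mu=-E_b/2$. Here $E_b=2\lambda^2b^2$, or $\hbar^2\kappa^4a_{\uparrow\downarrow}^2/9m$ in terms of the scattering length, is the weak-coupling binding energy of Ref. [8].

### B. Exactness of the pairing state

Our first result is the following. *If $g\ge4f$ and $\nu<-b^2/2$, then $\Omega_\lambda\to\Omega_P$ in the limit (2). The ground-state momentum distribution converges weakly to $K^2(1-K^2)^{-1}dm$, with the parameters of Eqs. (20) and (21), and to zero if $\nu\le-b^2$.*

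We begin with two constraints on the field $u$. Let $\varrho$ be its spectral measure on the unit sphere, with total mass $\rho$. Then $\mathbf r=-\int\hat k\,d\varrho$ and $\mathbf d=\int\hat k\,d\varpi$, where $|d\varpi|\le[d\varrho(\hat k)\,d\varrho(-\hat k)]^{1/2}$. Since $|\mathbf r|\le\frac12\int|d\varrho(\hat k)-d\varrho(-\hat k)|$, Minkowski's inequality gives

$$|\mathbf r|^2+|\mathbf d|^2\le\rho^2. \tag{22}$$

Each component $u_i$ solves $-\nabla^2u_i=u_i$. Integration by parts yields

$$4\,\mathbb E|u_i|^4=\mathbb E|\nabla(u_i^2)|^2+2\,\mathbb E\big|\nabla|u_i|^2\big|^2 .$$

Both $u_i^2$ and $|u_i|^2$ have wavenumbers at most 2, so each mean square gradient is at most four times the corresponding variance. Hence $\mathbb E|u_i|^4\ge(\mathbb E|u_i|^2)^2+\frac12|\mathbb Eu_i^2|^2$, and

$$\mathbb EW(u)\ge\frac{g-f}4\Big(\rho^2+r_z^2+\frac12|\mathbf d_\perp|^2\Big)+\frac f2\,\mathbb E(u^\dagger\sigma_zu)^2. \tag{23}$$

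Dropping the last term and using Eq. (22), we find

$$\mathbb EW-\frac g4|\mathbf d_\perp|^2\ge\frac{g-3f}8\rho^2+\frac{3g-f}8r_z^2+\frac f2|d_z|^2 .$$

The $s_z^2$ and $r_z^2$ terms of $\mathcal F$ now sum to at least $\frac{\sqrt3}2g|s_zr_z|$. We bound the remaining spin cross terms using $|\mathbf s||\mathbf r|\le n\rho$. With

$$\Delta=\frac f2|a_z|,\qquad B=\frac{\sqrt3}2g-f,\qquad\mathcal G=\tau-\frac{\Delta^2}f-\frac f4s_\perp^2,$$

the result is

$$\mathcal F\ge\mathcal G+\frac{2g-f}4n^2-\nu n+(Bn-\nu)\rho-\Delta|d_z|+\frac f2|d_z|^2+\frac{g-3f}8\rho^2. \tag{24}$$

Choosing $\boldsymbol\Delta=(0,0,fa_z/2)$ in Eq. (16), we have for every $U\ge\Delta$

$$\mathcal G=e(U,\Delta)+\frac{\Delta^2}f-Un+\mathcal R-\frac f4s_\perp^2. \tag{25}$$

**The case $fn\le b^2/2$.** If $n=0$, then $\mathbf a=\mathbf s=0$ and Eq. (26) below is immediate. Otherwise choose $U$ to maximize $e-Un$ subject to $U\ge\max(\Delta,2fn)$. Then $n_K\le n$. Since $\xi-\Delta_{\hat k}\ge U\hat k_\perp^2/2$, Eq. (17) gives

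$$\mathcal R\ge\frac{Us_\perp^2}{8n}\ge\frac f4s_\perp^2 .$$

Thus $\mathcal G\ge\varphi(\Delta)$, where $\varphi=e+\Delta^2/f-Un$ at the chosen $U$. By Eq. (18),

$$\varphi'(\Delta)=\frac{2\Delta}f\Big(1-\frac{bI}{\sqrt U}\Big)-(n-n_K)\,\mathbf 1_{U=\Delta}.$$

This is negative when either constraint on $U$ is active. Indeed, $U=2fn$ implies $\sqrt U\le b$, while $U=\Delta$ implies $\sqrt U\le fn/[2bJ(1)]<bI(1)$.

When neither constraint is active, $\sqrt U=fn/(2bJ)$. Then $\Delta\propto\zeta/J^2$ decreases with $\zeta$, and $bI/\sqrt U=IJ/(I_*J_*)$, where stars refer to Eq. (20) at the same $n$. Hence $\varphi'<0$ for $0<\Delta<\Delta_*$.

For $\Delta>\Delta_*$ the constraints are inactive, and $IJ/(I_*J_*)\le\sqrt{\Delta_*/\Delta}$. This gives $\varphi'\ge(\Delta-\Delta_*)/f$. Writing $x_+=\max(x,0)$, we conclude that

$$\mathcal G\ge\epsilon_P(n)+\frac{(\Delta-\Delta_*)_+^2}{2f}.$$

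Completing the square in $|d_z|\le\rho$, Eq. (24) becomes

$$\mathcal F\ge F_P(n)+(Bn-\nu-\Delta_*)\rho+\frac{g-3f}8\rho^2. \tag{26}$$

**The case $fn>b^2/2$.** Take $U=\max(\Delta,U_0)$ with $U_0=1.21b^2$. Equations (19) and (25), together with $1-\sqrt x\ge(1-x)/2$, give

$$\mathcal G\ge-U_0n-\frac f4n^2+\frac{(\Delta-U_0)_+(\Delta-2fn)}{2f}.$$

We also have

$$Bn\rho-\Delta|d_z|+\frac f2|d_z|^2\ge-\frac{(\Delta-Bn)_+^2}{2f}.$$

For $g\ge4f$ we have $Bn\ge\max(U_0,2fn)$. The two $\Delta$-dependent terms on the right therefore have a nonnegative sum when $\Delta>Bn$. Otherwise their sum is at least $-(2fn-U_0)_+^2/(8f)\ge-(2fn-b^2)n/4$. It follows that

$$\mathcal F\ge n\Big[\Big(\frac g2-f\Big)n-0.96\,b^2-\nu\Big]-\nu\rho+\frac{g-3f}8\rho^2. \tag{27}$$

Equations (26) and (27) hold for every $\nu$. For $\nu\le-b^2/2$, the right side of Eq. (27) is positive, so this case does not contribute to the minimum.

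In Eq. (26), $U_*\le b^2+fn$ implies $I^2\le3/2$. Using $\zeta^2\le4J$, we obtain

$$\Delta_*^2\le2I^3b^2fn\le3.7\,b^2fn,\qquad(Bn-\nu)^2\ge2Bb^2n\ge4.9\,b^2fn .$$

The coefficient of $\rho$ is therefore strictly positive, and $\mathcal F\ge\Omega_P$. Equation (15) and the BCS trial state now give $\Omega_\lambda\to\Omega_P$.

It remains to identify the momentum distribution. Almost every limiting configuration in Eq. (15) must be a minimizer. For $\nu>-b^2$, it thus has $\rho=0$, the density of Eq. (21), and $\Delta=\Delta_*$. It also has $\mathcal R=0$, because $U_*>2fn$.

For a continuous, compactly supported $F(\hat k,t)$, include $\int dm\,F\sum_{j\ge1}v_j^2$ among the data of Sec. II D. The argument for Eq. (17) shows that it differs from its BCS value by at most $C\sqrt{\mathcal R}$. The displacement contributes nothing, by $\rho=0$ and uniform integrability. Property (i) then gives the stated momentum distribution.

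Finally, concavity in $\nu$ shows that the total density converges to $-\Omega_P'$, so no atoms escape to large $|t|$. In particular, at positive density no shell of width $o(\lambda)$ holds a nonzero fraction of the atoms.

### C. Phase transition

The competing trial state is a stripe along $x$: an equal superposition of the momenta $\pm\hat x$, with $\mathbf r=0$ and $\mathbf d=(\rho,0,0)$. It has $\mathbb EW=(3g-f)\rho^2/8$. We dress it with a BCS state with $\boldsymbol\Delta=(-\Delta,0,0)$, which screens the intra-species repulsion. The parameters are fixed by

$$U+\nu=\Big(g-\frac f2\Big)(\rho+n_K),\qquad\Delta=\frac g2(\rho-a_K). \tag{28}$$

Equation (14) then takes the value

$$F_S(\rho)=-\nu\rho+\frac{g-f}8\rho^2+e(U,\Delta)+\Delta\rho-\frac{\Delta^2}g-\frac{2g-f}4n_K^2. \tag{29}$$

Keep $f$ fixed and take $g$ large, with $b^2/2\le\nu\le2b^2$ and $3\nu\le g\rho\le5\nu$. In the variables $g\rho$, $U$ and $g\Delta$, Eq. (28) has a nondegenerate solution at $1/g=0$, namely $U=g\rho-\nu$ and $\Delta=f\rho\sqrt U/(2b)$. The implicit function theorem continues it to large finite $g$, and gives

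$$gF_S=-\nu g\rho+(g\rho)^2/8+O(1/g),$$

also after differentiation in $g\rho$ and $\nu$.

Let $\Omega_S$ be the minimum of $F_S$ in this interval of $\rho$, attained at a unique point $\rho_S$. Then, also after differentiation in $\nu$,

$$\Omega_P=-\frac{(\nu+b^2)^2}{2g}\,[1+O(f/g)],\qquad\Omega_S=-\frac{2\nu^2}g\,[1+O(f/g)]. \tag{30}$$

These curves cross exactly once in $[b^2/2,2b^2]$, at a point $\nu_c$.

Our second result is the following. *There is a constant $r_0$ such that, for every fixed $g\ge r_0f$, in the limit (2),*

$$\Omega_\lambda\to\begin{cases}\Omega_P,&\nu\le\nu_c,\\ \Omega_S,&\nu_c\le\nu<2b^2.\end{cases} \tag{31}$$

*Below $\nu_c$ the momentum distribution is the BCS one. Above $\nu_c$, a fraction $1-O(f/g)$ of the atoms lies within $o(\lambda)$ of the sphere of minima. In physical units, the critical chemical potential and the two coexisting densities are*

$$\mu_c=\frac{E_b}2,\qquad n_P=\frac{E_b}{g_{\uparrow\uparrow}},\qquad n_S=\frac{2E_b}{g_{\uparrow\uparrow}}, \tag{32}$$

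*up to relative corrections $O(f/g)$, which are determined exactly by Eqs. (21), (28) and (29).*

By Sec. III B it suffices to treat $-b^2/2\le\nu\le2b^2$. Take any sequence with $g\to\infty$ and convergent $\nu$, together with configurations whose $\mathcal F$ does not exceed the value claimed in Eq. (31). We show that equality must eventually hold. This proves the existence of $r_0$.

Equation (27) excludes $fn>b^2/2$. Equation (26) then bounds $X=gn$ and $Y=g\rho$, and yields

$$g\mathcal F\ge-(\nu+b^2)X-\nu Y+\frac12\Big(X+\frac Y2\Big)^2+\frac{\sqrt3-1}2XY-o(1).$$

The only minimizers in $X,Y\ge0$ are $(\nu+b^2,0)$, for $\nu\le b^2$, and $(0,4\nu)$, for $\nu\ge b^2$. By the expansions (30), a subsequence converges to one of them.

At the first point, the coefficient of $\rho$ in Eq. (26) tends to $\frac{\sqrt3}2(\nu+b^2)-\nu>0$. Thus $\mathcal F\ge\Omega_P$, with the same equality case as before.

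At the second point, $gn\to0$ and $g\rho\to4\nu$. Equations (12) and (24) give $\tau=O(1/g)$ and hence $|\mathbf a|^2=o(1/g)$. Here we need the last term of Eq. (23).

Use a global phase and a rotation about $z$ to arrange $\mathbf d_\perp=(d_1,id_2)$, with real $d_1\ge|d_2|$. The spectral representation gives $d_1+|d_2|\le\rho$. With $\delta=\rho-d_1$, we therefore have

$$\mathcal D\equiv\rho^2-|\mathbf d_\perp|^2\ge\max\big(\rho\delta,\ |\mathbf r|^2+|d_z|^2\big). \tag{33}$$

We claim that, with a universal constant $C$,

$$\mathbb E(u^\dagger\sigma_zu)^2\ge\tfrac12\rho^2-C\rho\delta. \tag{34}$$

To prove this, let $\mathbf m=u^\dagger\boldsymbol\sigma u/|u|^2$ be the local spin direction, set to zero where $u=0$. The equation $Du=0$ gives

$$\mathbb E|\partial_xu+i\sigma_xu|^2=\int(1-\hat k_x^2)\,d\varrho\le2\delta .$$

For a single spinor, the $x$ component of the vector associated with $uu^T$ has modulus $|u|^2\sqrt{1-m_x^2}$. Hence also $\mathbb E|u|^2m_x^2\le2\delta$.

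Define $w$ by $u(\mathbf x)+w(\mathbf x)=e^{i\pi\sigma_x/4}u(\mathbf x+\pi\hat x/4)$. Then $\mathbb E|w|^2\le C\delta$, and stationarity gives $2\,\mathrm{Re}\,\mathbb Ew^\dagger u=-\mathbb E|w|^2$. The spin rotation turns $\sigma_z$ into $\sigma_y$. Stationarity and the Cauchy-Schwarz inequality therefore imply

$$\begin{aligned}\big[2\,\mathbb E(u^\dagger\sigma_zu)^2\big]^{1/2}&\ge\mathbb E\big[m_zu^\dagger\sigma_zu+m_y(u+w)^\dagger\sigma_y(u+w)\big]\\&\ge\rho-C\delta+2\,\mathrm{Re}\,\mathbb E\,w^\dagger m_y\sigma_yu .\end{aligned}$$

Since $(\mathbf m\cdot\boldsymbol\sigma)u=u$, we can write

$$2m_y\sigma_yu=u-m_x\sigma_xu+G,\qquad G=(m_y\sigma_y-m_z\sigma_z)u .$$

The first two terms contribute $O(\delta)$. In the eigenbasis of $\sigma_x$, we have $G=2(\bar u_+u_-^2,\ u_+^2\bar u_-)/|u|^2$. This is a Lipschitz function of $u$, and differentiating it gives $\mathbb E|\partial_xG-3i\sigma_xG|^2\le C\delta$. The field $w$ has wavenumbers at most 1, where $\partial_x-3i\sigma_x$ has a bounded inverse. Thus $|\mathbb Ew^\dagger G|\le C\delta$, which proves Eq. (34).

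Now insert Eqs. (23) and (34) into Eq. (14). The classical terms obey

$$\mathbb EW-\frac g4|\mathbf d_\perp|^2\ge\frac{g-f}8\rho^2+\Big(\frac g8-Cf\Big)\mathcal D .$$

By Eq. (33), we may spend $g\mathcal D/32$ to complete the squares in $\mathbf r$ and $d_z$. With $f'=f+8f^2/g$, this gives

$$\begin{aligned}\mathcal F\ge{}&\tau-\nu(n+\rho)+\frac{g-f}8\rho^2+\frac{2g-f}4(n^2+2n\rho)\\&+\frac g4(\rho-\delta+\mathrm{Re}\,a_x)^2-\frac{f'}4|a_z|^2-Cg|\mathbf s|^2+\frac g{16}\mathcal D .\end{aligned}$$

Let $U$, $\Delta$ and $n_K$ solve Eq. (28) at this $\rho$. We use the tangent bounds $n^2\ge2nn_K-n_K^2$ and $gx^2/4\ge\Delta x-\Delta^2/g$. We then apply Eq. (16) with $\boldsymbol\Delta=(-\Delta,0,\Delta_z)$, where $\Delta_z=f'a_z/2$. The result is

$$\mathcal F-F_S(\rho)\ge\Big[\frac{g\mathcal D}{16}-\Delta\delta\Big]+\Big[e(U,\boldsymbol\Delta)-e(U,\Delta)+\frac{|\Delta_z|^2}{f'}\Big]+\big[\mathcal R-Cg|\mathbf s|^2\big]. \tag{35}$$

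Each bracket is nonnegative for large $g$. For the first, use $\Delta\le Cf\rho$ and $\rho\delta\le\mathcal D$.

For the second, $e$ is smooth near $\boldsymbol\Delta=0$ and even in $\Delta_z$. Its change is therefore $-[1+o(1)]\,b|\Delta_z|^2/(f\sqrt U)$. This is outweighed by $|\Delta_z|^2/f'$, since $U\to3\nu\ge3b^2$.

For the third, both $n$ and the BCS density for the field $\boldsymbol\Delta$ are $o(1/g)$. Equation (17) thus gives $|\mathbf s|^2\le o(1/g)\mathcal R$.

Hence $\mathcal F\ge F_S(\rho)\ge\Omega_S$. Together with Eq. (15) and the two trial states, this proves Eq. (31). Equation (32) follows from Eq. (30).

Above $\nu_c$, every minimizing configuration has $\rho=\rho_S$. The upper and lower bounds agree, so the term $\mathbb E|Du/\lambda|^2$ dropped in Eq. (15) must tend to zero. A density $\rho_S$ therefore concentrates at $t=0$. The total density is $\rho_S+n_K$, with $n_K/\rho_S=O(f/g)$, which completes the proof.

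## IV. DISCUSSION AND CONCLUSION

The lower bound applies to every many-body state. In the stated parameter ranges, no gas of trimers or larger clusters, no droplet phase and no modulated state can lower the energy at leading order. Expanding Eq. (21) near threshold gives, in physical units,

$$\mu\simeq-\frac{E_b}2+\Big(g_{\uparrow\uparrow}-\frac{19}{20}|g_{\uparrow\downarrow}|\Big)n_{\rm tot},$$

where $n_{\rm tot}$ is the total atom density. The pair amplitude is also determined. In the interior of the pairing region, concavity in $f$ shows that the spatial average of $\langle\phi_\uparrow^\dagger\phi_\downarrow^\dagger\phi_\downarrow\phi_\uparrow\rangle$ converges to $n^2/4+\Delta_*^2/f^2$.

Our transition point differs from that obtained with the atomic BEC of Ref. [8]. For $g\gg f$, that condensate has energy density $g_{\uparrow\uparrow}n_{\rm tot}^2/4$, and its grand potential would cross $\Omega_P$ at $\mu=(1+\sqrt2)E_b/2$. The screened stripe has energy density $g_{\uparrow\uparrow}n_{\rm tot}^2/8$ and takes over already at $E_b/2$. The screening mechanism is that of Ref. [11]; Sec. III C shows that no other state does better.

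Some lower bound on $g/f$ beyond $g>f$ is necessary. At $g=f$, take a stripe along $z$ with density $\rho$, and add pairs with a small fixed profile $K(\hat k,t/\sqrt\rho)$. Since $a_z$ is linear in the amplitude of the profile, while $n$ and $\tau$ are quadratic, Eq. (14) gives a negative energy of order $\rho^{3/2}$. For large $\rho$ this makes $\mathcal F<0$ at $\nu=-b^2$, and the same holds for $g$ slightly above $f$. A self-bound state, analogous to that of Ref. [17], then preempts the dilute pairing state.

We have not determined the optimal ratio, computed $r_0$, or obtained a rate of convergence. The results concern the limit (2). They do not establish off-diagonal long-range order or an exact density discontinuity at fixed $\lambda>0$, and they do not cover scattering lengths of order $1/\kappa$. Losses to deeply bound molecules are outside the model.

In summary, the BCS equation of state and momentum distribution of a Bose gas with isotropic SOC are asymptotically exact at weak coupling for $g_{\uparrow\uparrow}\ge4|g_{\uparrow\downarrow}|$ and $\mu<-E_b/4$. When the repulsion is sufficiently dominant, they remain exact up to a first-order transition near $\mu=E_b/2$, where the density approximately doubles.
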